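# A determinant proof of the Li–Wang quantization theorem for links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wang attached to a hyperbolic link a product of eigenvalue curves. They proved that a natural symbol on it is torsion in $K_2$, that the volume form is exact, and that the Chern–Simons periods are rational, with the order of the symbol as a common denominator. We give a short elementary proof of all three statements. Torsion follows from two identities between $2\times2$ determinants, and the statements about periods then follow from integration by parts and Cauchy's theorem.

## 1. The theorem

For a field $F$, let $K_2(F)$ be the abelian group, written additively, generated by symbols $\{a,b\}$ with $a,b\in F^*$. The relations say that the symbol is bimultiplicative and that $\{a,1-a\}=0$ for $a\ne0,1$. By Matsumoto's theorem [Mi, §11], this is the group used in [LW].

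We quote one general fact about it, which [LW] also uses. It follows from the transfer map [Mi, §14].

> **(T)** If $F/k$ is a field extension of finite degree $d$, then the kernel of $K_2(k)\to K_2(F)$ is killed by $d$.

Let $M$ be a compact connected oriented $3$-manifold whose boundary consists of tori $T_1,\dots,T_n$. Put $\Gamma=\pi_1(M)$, and fix a basis $\lambda_j,\mu_j$ of each $\pi_1(T_j)$.

Call a point $(l,m)\in(\mathbb C^*)^2$ *$j$-admissible* if some representation $\rho:\Gamma\to SL_2(\mathbb C)$ satisfies

$$
\operatorname{tr}\rho(\lambda_j)=l+l^{-1},\qquad
\operatorname{tr}\rho(\mu_j)=m+m^{-1},\qquad
(\operatorname{tr}\rho(\mu_r))^2=4\quad(r\ne j).
\tag{1}
$$

For each $j$, let $Y_j\subset(\mathbb C^*)^2$ be an irreducible algebraic curve containing infinitely many $j$-admissible points. Write $l_j,m_j$ for its coordinate functions. Let $Y$ be the product of the smooth projective models of the $Y_j$, and let $U\subset Y$ be the complement of the zeros and poles of all the $l_j$ and $m_j$.

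**Theorem.** *Let $\epsilon_1,\dots,\epsilon_n$ be any integers.*

**(a)** *Each $\{l_j,m_j\}$ is torsion in $K_2(\mathbb C(Y_j))$. Hence $\sigma=\sum_j\epsilon_j\{l_j,m_j\}$ has finite order $q$ in $K_2(\mathbb C(Y))$.*

**(b)** *The following form is exact on $U$:*

$$
\eta=\sum_j\epsilon_j\bigl(\log|l_j|\,d\arg m_j-\log|m_j|\,d\arg l_j\bigr).
$$

**(c)** *Let $\gamma$ be a loop in $U$ based at a point where every $m_j$ equals $1$. For any continuous branches of $\arg l_j$ along $\gamma$,*

$$
\frac1{4\pi^2}\sum_j\epsilon_j\int_\gamma\bigl(\log|m_j|\,d\log|l_j|+\arg l_j\,d\arg m_j\bigr)\in\frac1q\,\mathbb Z .
$$

**The setting of Li and Wang.** In [LW], $M$ is a hyperbolic link exterior and the $\epsilon_j$ are particular signs. Inside the geometric component of the character variety, they take a curve $V_j$ on which $(\operatorname{tr}\mu_r)^2=4$ for $r\ne j$. The closure of its image in the character variety $X(T_j)$ is a curve $W_j$. Their curve $Y_j$ is a component of the preimage of $W_j$ under the eigenvalue map $(\mathbb C^*)^2\to X(T_j)$.

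The image of $V_j$ is dense and constructible in $W_j$, and the eigenvalue map is at most two-to-one. So all but finitely many points of their $Y_j$ are $j$-admissible. Our $Y$ and $U$ are then their $Y^h$ and $Y_0^h$. Thus (b) and (c) contain their main theorem [LW, Theorem 3.13], with the same $q$, and (a) contains their torsion theorem [LW, Theorem 3.8].

## 2. Earlier proofs and what is new

I know of two earlier routes to the torsion statement.

1. **The Steinberg group.** Cooper, Culler, Gillet, Long and Shalen [CCGLS, §4] treated one boundary torus. Li and Wang deduced the quantization condition for knots [LW0] and extended the argument to links [LW]. This route uses the isomorphism $H_2(SL(F);\mathbb Z)\cong K_2(F)$ and identifies the class of a torus with a commutator in the Steinberg group. It then computes that commutator separately for diagonal and for parabolic matrices. For the periods, [LW] uses Deligne cohomology and the Heisenberg line bundle, and quotes the Steinberg relation for that bundle.

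2. **Ideal triangulations.** The work of Neumann and Zagier [NZ] leads to an expression for the boundary symbol in terms of the shapes of ideal tetrahedra. See [BFG] and [Z] for general versions. This route needs a generically decorated triangulation and the symplectic properties of the gluing equations.

The variation formulas for volume [H] and for the Chern–Simons invariant [KK] give related analytic information. They do not address the order $q$.

**What is new here is the proof.** We evaluate a determinant cocycle on the compact manifold $M$, using a *generic* vector in place of the eigenvectors that decorate ideal vertices. Each boundary torus then contributes just two triangles. Two Steinberg relations evaluate their contribution, in the same way for diagonal and parabolic holonomy (Lemma 2).

This removes the Steinberg group, its commutator calculus, the isomorphism with $H_2(SL(F))$, and the gluing equations. We also verify the required properties of the periods directly, without Deligne cohomology, line bundles or the dilogarithm.

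Hyperbolicity plays no role in the proof. It therefore covers the non-geometric components asked about in [LW, Remark 3.2], and it shows that the signs $\epsilon_j$ are irrelevant. These extensions could also be extracted from the older methods.

Several ingredients are classical. The cocycle is a homogeneous form of Kubota's [K], and the expansion in Lemma 1 is familiar from the Bloch group; see [DZ] or [FW, §4.2]. The use of $[\partial M]=0$ comes from [CCGLS], and the use of (T) follows [LW0]. The integral in §5 is the regulator formula of Beilinson and Deligne [B, D].

## 3. Two determinant identities

Let $F$ be a field, and put $\langle a,b\rangle=2\{a,b\}$. This pairing is unchanged when either argument changes sign. For $a\neq0,1$, the identity $-a=(1-a)/(1-a^{-1})$ gives

$$
\{a,-a\}=\{a,1-a\}+\{a^{-1},1-a^{-1}\}=0 .
$$

Hence $\langle a,a\rangle=0$ for all $a\in F^*$, and so $\langle a,b\rangle=-\langle b,a\rangle$. Define

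$$
[a,b,c]=\langle a,b\rangle+\langle b,c\rangle+\langle c,a\rangle=\langle a/c,\,b/c\rangle ,
$$

and set $[a,b,c]=0$ if $abc=0$. This bracket is skew-symmetric, ignores the signs of its entries, and vanishes when $a+b=c$.

For three vectors in $F^2$, put

$$
\theta(v_0,v_1,v_2)=\bigl[\det(v_0,v_1),\ \det(v_1,v_2),\ \det(v_0,v_2)\bigr].
$$

Then $\theta$ is skew-symmetric, is invariant under $SL_2(F)$, and ignores the signs of the vectors.

**Lemma 1 (tetrahedron).** *Suppose any two of $v_0,v_1,v_2,v_3\in F^2$ are either independent or equal up to sign. Write $\theta_{rst}=\theta(v_r,v_s,v_t)$. Then*

$$
\theta_{012}-\theta_{013}+\theta_{023}-\theta_{123}=0 .
$$

*Proof.* If two vectors agree up to sign, we may assume by skew-symmetry that $v_0=\pm v_1$. Then the first two terms vanish and the last two cancel.

Otherwise put $d_{rs}=\det(v_r,v_s)$ and

$$
a=d_{01},\quad a'=d_{23},\quad b=d_{03},\quad b'=d_{12},\quad c=d_{02},\quad c'=d_{13}.
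$$

The alternating sum equals

$$
[a,b',c]+[a,b,c']+[a',b,c]+[a',b',c']=[aa',bb',cc'],
$$

since both sides expand into the same twelve pairings. The last bracket vanishes by the Plücker identity $aa'+bb'=cc'$. ∎

**Lemma 2 (torus).** *Let $A,B\in SL_2(F)$ commute and have a common eigenvector with eigenvalues $l,m$ respectively. Let $v\ne0$ be a vector that is not an eigenvector of any non-scalar matrix among $A,B,AB$. Then*

$$
\theta(v,Av,ABv)-\theta(v,Bv,ABv)=2\langle m,l\rangle .
$$

*Proof.* Put $x=\det(v,Av)$, $y=\det(v,Bv)$ and $z=\det(v,ABv)$. The left side is

$$
[x,y,z]-[y,x,z]=2[x,y,z].
$$

If $xyz=0$, then one of $A,B,AB$ is $\pm I$. So one of $l,m,lm$ is $\pm1$, and both sides vanish.

Suppose $xyz\ne0$. Both $A-l^{-1}I$ and $B-m^{-1}I$ map $F^2$ into the common eigenline. Therefore

$$
(A-lI)(B-m^{-1}I)=0=(B-mI)(A-l^{-1}I).
$$

Expand these products and apply the linear functional $C\mapsto\det(v,Cv)$, which kills $I$. This gives

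$$
z=m^{-1}x+ly=mx+l^{-1}y .
$$

With $X=x/z$ and $Z=y/z$, the two corresponding Steinberg relations add up to

$$
0=\langle m^{-1}X,\,lZ\rangle+\langle mX,\,l^{-1}Z\rangle=2\langle X,Z\rangle-2\langle m,l\rangle .
$$

Since $\langle X,Z\rangle=[x,y,z]$, the lemma follows. ∎

## 4. Torsion

**Proposition 3.** *Let $F\supset\mathbb C$ be a field and let $\rho:\Gamma\to SL_2(F)$ be a representation. Suppose that, for each $r$, the matrices $\rho(\lambda_r),\rho(\mu_r)$ have a common eigenvector in $F^2$, with eigenvalues $a_r,b_r$. Then*

$$
4\sum_r\delta_r\{a_r,b_r\}=0\quad\text{in }K_2(F),
$$

*where $\delta_r=\pm1$ is the orientation of the basis $(\lambda_r,\mu_r)$ of $T_r\subset\partial M$.*

*Proof.* The group $\Gamma$ is countable, and a non-scalar matrix has at most two eigenlines. So we can choose $v\ne0$ that is not an eigenvector of any non-scalar $\rho(g)$. Any two vectors in the orbit $\rho(\Gamma)v$ are then independent or equal up to sign.

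In the universal cover $\widetilde M$, choose a point $p_r$ on a lift of $T_r$ corresponding to the elements $\lambda_r,\mu_r\in\Gamma$. Choose an equivariant map of sets $\varphi:\widetilde M\to\rho(\Gamma)v$ with $\varphi(p_r)=v$ for every $r$. To construct it, send one point of each $\Gamma$-orbit to $v$ and extend equivariantly.

Given a singular triangle in $M$, lift it to $\widetilde M$ and apply $\theta$ to the values of $\varphi$ at its vertices. By the invariance of $\theta$, the result does not depend on the lift. By Lemma 1, it defines a singular $2$-cocycle on $M$ with values in $K_2(F)$.

Cut the square with sides $\lambda_r,\mu_r$ along its diagonal. This represents $\delta_r[T_r]$ as the difference of two triangles, whose lifts have vertices

$$
(p_r,\ \lambda_rp_r,\ \lambda_r\mu_rp_r)\qquad\text{and}\qquad(p_r,\ \mu_rp_r,\ \lambda_r\mu_rp_r).
$$

By Lemma 2, the cocycle takes the value $2\langle b_r,a_r\rangle=-4\{a_r,b_r\}$ on this difference. The proposition follows because $\sum_r[T_r]=[\partial M]=0$ in $H_2(M;\mathbb Z)$. ∎

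**Proof of Theorem (a).** Fix $j$ and put $k=\mathbb C(Y_j)$. Choose a finite presentation of $\Gamma$. The conditions that $\rho$ be an $SL_2$-representation satisfying (1), with $(l,m)=(l_j,m_j)$, form a finite system of polynomial equations in the matrix entries of the generators. Its coefficients lie in $\mathbb C[Y_j]$.

This system has a solution over a finite extension $F$ of $k$. Otherwise, by the Nullstellensatz, the equations would generate the unit ideal over $k$. Clearing denominators would give a nonzero element of $\mathbb C[Y_j]$ that vanishes at every $j$-admissible point of $Y_j$. This is impossible, since there are infinitely many such points.

Enlarge $F$ to contain the eigenvalues of all the $\rho(\lambda_r)$ and $\rho(\mu_r)$. Each commuting pair then has a common eigenvector, so Proposition 3 applies. By (1),

$$
a_j=l_j^{\pm1},\qquad b_j=m_j^{\pm1},\qquad b_r=\pm1\quad(r\ne j).
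$$

The terms with $r\ne j$ vanish, leaving $4\{l_j,m_j\}=0$ in $K_2(F)$. By (T), the integer $4[F:k]$ kills $\{l_j,m_j\}$ in $K_2(k)$. It therefore also kills its image in $K_2(\mathbb C(Y))$. ∎

## 5. Periods

Let $f,g$ be nowhere vanishing holomorphic functions on a complex manifold, and let $\gamma$ be a piecewise smooth loop parametrized by $[0,1]$. Choose continuous logarithms $u$ of $f\circ\gamma$ and $w$ of $g\circ\gamma$. Their increments $\Delta u=u(1)-u(0)$ and $\Delta w=w(1)-w(0)$ lie in $2\pi i\mathbb Z$. Put

$$
P_\gamma(f,g)=\int_0^1u\,dw-w(0)\,\Delta u\ \in\ \mathbb C/4\pi^2\mathbb Z .
\tag{2}
$$

Changing the logarithms changes this expression by integer multiples of $2\pi i\,\Delta w$ and $2\pi i\,\Delta u$. So $P_\gamma$ is well defined, and it is visibly bimultiplicative.

**Lemma 4.**

1. *If $df\wedge dg=0$, then $P_\gamma(f,g)$ depends only on the free homotopy class of $\gamma$.*
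2. *If $f$ omits the values $0$ and $1$, then $P_\gamma(f,1-f)=0$.*

*Proof.* In a smooth family of loops $\gamma_s(t)$, the increments $\Delta u$ and $\Delta w$ are constant. Differentiate (2) in $s$ and integrate by parts. The boundary term cancels the derivative of $-w(0)\Delta u$, leaving

$$
\int_0^1(\partial_su\,\partial_tw-\partial_tu\,\partial_sw)\,dt .
$$

This is zero when $df\wedge dg=0$, which proves the first claim.

For the second claim, replace $\gamma$ by $f\circ\gamma$. It then suffices to treat the pair $(z,1-z)$ on $\mathbb C\setminus\{0,1\}$.

The quantity $P$ is additive under concatenation of loops. Indeed, with the logarithms continued along $\gamma\gamma'$, the expression (2) for $\gamma\gamma'$ exceeds the sum of those for $\gamma$ and $\gamma'$ by $\Delta_\gamma w\cdot\Delta_{\gamma'}u\in4\pi^2\mathbb Z$.

By the first claim, we therefore need only check the circles $|z-1|=\frac12$ and $|z|=\frac12$, which generate the fundamental group at $\frac12$. Their values are, respectively,

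$$
\oint_{|z-1|=1/2}\frac{\operatorname{Log}z}{z-1}\,dz
\qquad\text{and}\qquad
-\oint_{|z|=1/2}\frac{\operatorname{Log}(1-z)}{z}\,dz ,
$$

the second after integration by parts. Each integrand extends holomorphically over the enclosed disc, so both integrals vanish. ∎

**Proof of Theorem (b) and (c).** The equality $q\sigma=0$ follows from finitely many defining relations of $K_2(\mathbb C(Y))$. Let $U'\subset U$ be a nonempty Zariski open set on which all functions occurring in those relations are regular and nowhere zero. For a loop $\gamma$ in $U'$, bimultiplicativity and Lemma 4(2) show that $P_\gamma$ respects those relations. Hence

$$
q\sum_j\epsilon_jP_\gamma(l_j,m_j)=0\quad\text{in }\mathbb C/4\pi^2\mathbb Z .
\tag{3}
$$

Every loop in $U$ is freely homotopic to one in $U'$, because $U\setminus U'$ is an algebraic subset of real codimension at least two. Also $dl_j\wedge dm_j=0$, because both functions come from the curve $Y_j$. By Lemma 4(1), equation (3) therefore holds for every loop in $U$.

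It remains to take real and imaginary parts. In (2), write $u=a+i\alpha$ and $w=b+i\beta$. The functions $a=\log|f|$ and $b=\log|g|$ are single-valued, so integration by parts gives

$$
\int u\,dw-w(0)\Delta u
=\beta(0)\,\Delta\alpha-\int(b\,da+\alpha\,d\beta)+i\int(a\,d\beta-b\,d\alpha).
\tag{4}
$$

By (4), the imaginary part of (3) says that $\int_\gamma\eta=0$ for every loop in $U$. So $\eta$ is exact, which proves (b).

If every $m_j$ equals $1$ at the base point, we may take $\beta(0)=0$ in each term. The real part of (3) then reads

$$
q\sum_j\epsilon_j\int_\gamma\bigl(\log|m_j|\,d\log|l_j|+\arg l_j\,d\arg m_j\bigr)\in4\pi^2\mathbb Z ,
$$

which is (c). ∎
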